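\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbb{P}\left( #1 \right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the sharp Gaussian tail bound for sums of uniforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp comparison, due to He, Tkocz and Wyczesany, between the tail of a weighted sum of independent uniform random variables and the Gaussian tail of the same variance. Splitting off one binary digit of a summand shows that the ratio of the two tails is largest in a bounded range. There, a Gauss-type inequality for log-concave distributions suffices.
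\end{abstract}

\maketitle

\section{Introduction}

Hoeffding's inequality \cite{H} bounds the tail of a normalised weighted sum of independent random signs by $2e^{-t^2/2}$, which exceeds the true Gaussian tail by a factor of order $t$. Following a suggestion of Efron \cite{Ef}, Pinelis \cite{P1} showed that a constant multiple of the Gaussian tail itself is an upper bound. Bobkov, G\"otze and Houdr\'e \cite{BGH} found a short inductive proof resting on a two-point inequality, and Bentkus and Dzindzalieta \cite{BDz} determined the best constant. The corresponding sharp result for the uniform distribution was obtained by He, Tkocz and Wyczesany \cite{HTW}.

\begin{theorem}[He--Tkocz--Wyczesany]\label{thm:main}
Let $U_1, \dots, U_n$ be independent and uniform on $[-1,1]$, and let $G$ be a standard Gaussian random variable. If $a \in \R^n$ is a unit vector and $t > 0$, then
\begin{equation}\label{eq:main}
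\p{\bigg|\sum_{j=1}^n a_jU_j\bigg| > t} \leq C_*\,\p{|G| > t\sqrt3},
\end{equation}
where
\[
C_* = \sup_{0<t<1}\frac{1-t}{\p{|G|>t\sqrt3}} = 1.345118\ldots.
\]
The supremum is attained only at $t_0 = 0.642908\ldots$.
\end{theorem}

A single summand gives equality at $t = t_0$, so the constant cannot be lowered.

The proof in \cite{HTW}, the only one we know of, treats $t<1$ and $t \geq 1$ separately. For $t<1$, it relies on the work of Barthe and Koldobsky \cite{BK} on slabs in the cube: their reduction of a log-concave extremal problem to truncated exponential densities, and their sharp inequality for that family. It then needs a further inequality in two variables, which is checked on a grid by means of a table of $68$ values. For $t\geq1$, it runs the induction of \cite{BGH}, with a new estimate for uniform averages of the Gaussian tail in place of the weaker two-point inequality.

The purpose of this note is to prove Theorem \ref{thm:main} without any of these auxiliary results. The two-point inequality turns out to be enough, and the range $t<1$ needs just two numerical checks, \eqref{eq:num1} and \eqref{eq:num2} below. The only outside fact we use, beyond calculus, is that a convolution of log-concave densities is log-concave \cite{Pr}.

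\section{Proofs}

\subsection{Overview}
For a unit vector $a \in \R^n$ and $t \geq 0$, we write
\[
S_a = \sum_{j=1}^n a_jU_j, \qquad T_a(t) = \p{|S_a|>t}, \qquad Q(t) = \p{|G|>t\sqrt3}.
\]
We fix $n$ and maximise $T_a(t)/Q(t)$ over $a$ and $t$ jointly. Removing the leading binary digit of one summand leaves a sum of $n$ uniforms again. Together with the two-point inequality, this rules out a maximum with $t \geq 1$. For $t \leq 1$, we bound $T_a(t)$ by an affine function of $t^{-2}$. Since $Q$ is a concave function of $t^{-2}$ in that range, the comparison with $C_*Q$ has to be made only at two end-points.

The division at $t=1$ and the use of log-concavity for small $t$ are taken from \cite{HTW}. Comparison with exponential densities is the idea behind the reduction in \cite{BK}, and conditioning on one random sign comes from \cite{BGH}. What we add is the use of a binary digit at a maximiser, and Lemma \ref{lm:gauss}.

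\subsection{The range of small $t$}
We call a random variable log-concave if it has a density whose logarithm is concave (the value $-\infty$ is allowed). If $X$ is symmetric and log-concave, then the density of $|X|$ is log-concave and nonincreasing on $(0,\infty)$. In particular, $t \mapsto \p{|X|>t}$ is convex on $[0,\infty)$. Our main tool is the following variant of Gauss's inequality, proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lm:gauss}
Let $X$ be symmetric and log-concave with $\E X^2 = \frac13$. For every $t>0$,
\[
\p{|X|>t} \leq \max\left\{\frac19,\, B(t)\right\}, \qquad \text{where} \quad B(t) = \frac{1}{14}\left(\frac{125}{49t^2}-1\right).
\]
\end{lemma}

The constants are chosen so that $B$ is tangent to $1-t$ at $t = \frac57$ and drops just below $\frac19$ at $t=1$:
\[
B(\tfrac57) = \tfrac27, \qquad B(1) = \tfrac{38}{343} < \tfrac19.
\]
The next statement was obtained in \cite{HTW} by the route described in the introduction. We deduce it from Lemma \ref{lm:gauss}.

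\begin{lemma}\label{lm:small}
For $X$ as in Lemma \ref{lm:gauss} and $0 \leq t \leq 1$, we have $\p{|X|>t} \leq C_*Q(t)$.
\end{lemma}

\begin{proof}
By the definition of $C_*$, we have $1-t \leq C_*Q(t)$ on $[0,1]$. Taking $t = \frac23$ gives
\begin{equation}\label{eq:num1}
C_*Q(1) \geq \frac{Q(1)}{3Q(2/3)} = \frac{0.0832\ldots}{3\cdot 0.2482\ldots} > \frac19.
\end{equation}

The convex function $t \mapsto \p{|X|>t}$ equals $1$ at $t=0$ and, by Lemma \ref{lm:gauss}, is at most $\frac27$ at $t = \frac57$. Hence it is at most $1-t \leq C_*Q(t)$ on $[0,\frac57]$.

On $[\frac57,1]$, we have $C_*Q > \frac19$ by \eqref{eq:num1}, so it remains to see that $C_*Q \geq B$. This holds at both end-points, as $B(\frac57) = 1-\frac57$ and $B(1)<\frac19$. Moreover,
\[
t^3(C_*Q-B)'(t) = \frac{125}{343} - C_*\sqrt{\frac6\pi}\,t^3e^{-3t^2/2}
\]
is decreasing on $(0,1]$. The derivative of $C_*Q-B$ can therefore change sign only from positive to negative, so the minimum of $C_*Q-B$ on $[\frac57,1]$ is attained at an end-point.
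\end{proof}

\subsection{The range of large $t$}
Let $\varepsilon$ be a symmetric random sign, independent of the $U_j$. Then $\frac12(\varepsilon+U_1)$ is uniform on $[-1,1]$. Given a unit vector $a \in \R^n$ with $a_1>0$, put
\[
c = \frac{\sqrt3}{2}a_1 \in (0,1), \qquad b = \frac{1}{\sqrt{1-c^2}}\left(\frac{a_1}{2}, a_2, \dots, a_n\right).
\]
Then $b$ is again a unit vector in $\R^n$, and
\begin{equation}\label{eq:digit}
S_a \quad \text{has the same distribution as} \quad \frac{c}{\sqrt3}\,\varepsilon + \sqrt{1-c^2}\,S_b.
\end{equation}
This lets us use the two-point inequality of \cite{BGH}. Its short proof is included in Section \ref{sec:lemmas}.

\begin{lemma}[Bobkov--G\"otze--Houdr\'e]\label{lm:two-point}
For $x \geq \sqrt3$ and $0<c<1$,
\[
\p{G>\frac{x-c}{\sqrt{1-c^2}}} + \p{G>\frac{x+c}{\sqrt{1-c^2}}} < \p{|G|>x}.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
Fix $n$. The ratio $T_a(t)/Q(t)$ is jointly continuous in the unit vector $a \in \R^n$ and $t \geq 0$, because $S_a$ has no atoms. It equals $1$ at $t=0$ and vanishes for $t \geq \sqrt n$. It therefore attains its maximum $M \geq 1$ at some point $(a,t)$. After permuting coordinates and changing signs, we may assume that $a_1>0$.

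Suppose that $t \geq 1$. With $b$ and $c$ as in \eqref{eq:digit}, the numbers
\[
t_\pm = \frac{t \pm c/\sqrt3}{\sqrt{1-c^2}}
\]
are positive. Using symmetry and \eqref{eq:digit}, then the definition of $M$, and finally Lemma \ref{lm:two-point} with $x = t\sqrt3$, we get
\begin{equation}\label{eq:step}
T_a(t) = 2\,\p{S_a>t} = \frac{T_b(t_-)+T_b(t_+)}{2} \leq M\,\frac{Q(t_-)+Q(t_+)}{2} < MQ(t),
\end{equation}
a contradiction. Thus $t<1$. Since $S_a$ is symmetric and log-concave with $\E S_a^2 = \frac13$, Lemma \ref{lm:small} gives $M \leq C_*$. This proves \eqref{eq:main}.

Finally, the derivative of $(1-t)/Q(t)$ has the sign of $-Q(t)-(1-t)Q'(t)$. This expression is positive at $0$, negative at $1$, and has derivative $-(1-t)Q''(t)<0$ in between. Its unique zero $t_0$ is thus the only maximiser. The decimals in the statement are the numerical values of this zero and of $(1-t_0)/Q(t_0)$. \hfill$\square$

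\section{Proofs of the auxiliary lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lm:gauss}}
We may assume that $p = \p{|X|>t} \geq \frac19$. Set $\tau = \frac57$ and let $f$ be the density of $Y = \tau|X|/t$. Then $\p{Y>\tau} = p$ and $15\,\E Y^2 = \frac{125}{49t^2}$. The desired bound $p \leq B(t)$ thus reads $15\,\E Y^2-1-14p \geq 0$, that is,
\begin{equation}\label{eq:goal}
\int_0^\infty wf \geq 0, \qquad \text{where} \quad w(s) = \begin{cases} 15s^2-1, & s \leq \tau, \\ 15s^2-15, & s>\tau. \end{cases}
\end{equation}

We first replace $f$ by an exponential. As $f$ is nonincreasing and $f(\tau)>0$, there is $k \geq 0$ such that $g(s) = f(\tau)e^{k(\tau-s)}$ has the same integral over $(0,\tau)$ as $f$. The concave function $\log(f/g)$ vanishes at $\tau$ and, by continuity and the equality of the integrals, at some $s_0 \in (0,\tau)$. Hence
\[
f \geq g \quad \text{on } [s_0,\tau], \qquad f \leq g \quad \text{elsewhere on } (0,\infty).
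\]
Since $w$ increases on $(0,\tau)$, it follows that
\[
\int_0^\tau w\,(f-g) = \int_0^\tau \big(w-w(s_0)\big)(f-g) \geq 0.
\]
On $(\tau,1)$ we have $w \leq 0$, so $wf \geq wg$, and on $(1,\infty)$ we have $wf \geq 0$. Altogether,
\[
\int_0^\infty wf \geq \int_0^1 wg = f(\tau)e^{k\tau}J(k), \qquad \text{where} \quad J(k) = \int_0^1 w(s)e^{-ks}\,\dd s.
\]
The assumption on $p$ limits the rate $k$: if $k>0$, then
\[
8 \geq \frac{1-p}{p} \geq \frac{\int_0^\tau g}{\int_\tau^\infty g} = e^{k\tau}-1,
\]
whence $k \leq \frac75\log 9<3.08$.

It remains to show that $J \geq 0$ on $[0,3.08]$. The primitive $W(s) = \int_0^s w$ equals $s(5s^2-1)$ on $[0,\tau]$ and $5(1-s)^2(2+s)$ on $[\tau,1]$. In particular, $J(0) = W(1) = 0$, and for $k>0$ integration by parts gives
\[
\frac{e^{k/\sqrt5}}{k}\,J(k) = \int_0^1 W(s)e^{-k(s-1/\sqrt5)}\,\dd s.
\]
On $(0,1)$, the sign of $W(s)$ is that of $s-1/\sqrt5$, so the right hand side decreases in $k$. We therefore need to check only $k = 3.08$. For this value, $30/k^2>3.16$, $(1+k)e^{-k}<0.19$ and $e^{-k\tau}<\frac19$, so direct integration yields
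\begin{equation}\label{eq:num2}
kJ(k) = \frac{30}{k^2}\Big(1-(1+k)e^{-k}\Big)-1-14e^{-k\tau} > 3.16\cdot0.81-\frac{23}{9}>0.
\end{equation}
This proves \eqref{eq:goal}. \hfill$\square$

\subsection{Proof of Lemma \ref{lm:two-point}}
The two sides agree at $c=0$, so it suffices to show that the left hand side is strictly decreasing in $c$. Let $\phi$ be the density of $G$, and put $z_\pm = (x\pm c)/\sqrt{1-c^2}$ and $m = cx$. The derivative in $c$ equals
\[
\frac{(1-m)\phi(z_-)-(1+m)\phi(z_+)}{(1-c^2)^{3/2}}.
\]
It is negative if $m \geq 1$. If $0<m<1$, then $2j+1 \leq 3^j$ (strictly for $j \geq 2$) and $c^2 \leq m^2/3$ give
\[
\log\frac{1+m}{1-m} = 2\sum_{j=0}^\infty\frac{m^{2j+1}}{2j+1} > \frac{2m}{1-m^2/3} \geq \frac{2m}{1-c^2} = \log\frac{\phi(z_-)}{\phi(z_+)},
\]
so the derivative is negative in this case too. \hfill$\square$

\section{Final remarks}

\begin{remark}
The proof also shows that equality in \eqref{eq:main} requires $t = t_0$ and a single nonzero coefficient. Indeed, the inequality is strict for $t \geq 1$ by \eqref{eq:step}, and on $[\frac57,1]$ by the proof of Lemma \ref{lm:small}, since $t_0 \neq \frac57$. For $t<\frac57$, equality forces $t = t_0$ and $T_a(t_0) = 1-t_0$. By convexity, $T_a(s) = 1-s$ on $[0,\frac57]$, and hence $T_a(s) \geq (1-s)_+$ for all $s \geq 0$. Both sides have integral $\frac13$ against $2s\,\dd s$, so they coincide. Thus $|S_a| \leq 1$ almost surely, which means that $\sum|a_j| \leq 1 = \sum a_j^2$.
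\end{remark}

\begin{remark}
Gauss's inequality for symmetric unimodal variables (see \cite{DJ}) gives $\p{|X|>t} \leq \frac{4}{27t^2}$ when $\E X^2 = \frac13$. This bound is tangent to $1-t$ at $t = \frac23$, but at $t=1$ it exceeds $C_*Q(1) = 0.1120\ldots$. Lemma \ref{lm:gauss} uses log-concavity to move the point of tangency to $\frac57$, which is just enough. We have not tried to optimise it. Barthe and Koldobsky \cite{BK} obtain the bound $1-t$ for all $t \leq \frac34$, and sharp Chebyshev-type bounds for log-concave laws are studied in \cite{GZ, P2}.
\end{remark}

\end{document}
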